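# Exact criteria for fake supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

Flat domain walls are locally fake supersymmetric. It has been suggested that a restricted notion of fake supersymmetry (RFS), which involves the boundary conditions, is necessary for regularity. We give exact criteria for both notions, for any number of scalars. A flow has a fake superpotential along its whole length if and only if it is embedded in field space and has no conjugate points. A wall approaching an AdS moduli space, with masses above the Breitenlohner-Freedman bound, fails to be RFS if and only if it has no relevant source and some marginal operator has a vev. Regular walls of this kind exist for an open set of theories with a modulus. However, any such wall forces neighbouring vacua to have energy unbounded below. Regularity therefore does imply RFS on stable moduli spaces.

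## 1 Introduction

Holographic RG flows are usually studied through first-order equations, even without supersymmetry [2, 3]. For a flat domain wall in $d+1$ dimensions with warp factor $g$ they read

$$
\dot\phi=-\nabla\mathcal W,\qquad \frac{\dot g}{g}=\frac{\mathcal W}{2(d-1)} . \tag{1.1}
$$

The fake superpotential $\mathcal W(\phi)$ is also the input of the positive energy theorems of Boucher and Townsend [4]. Its existence means that Hamilton's principal function factorises as $g^d\mathcal W(\phi)$ [5].

Building on [5, 6], Diaz Dorronsoro, Truijen and Van Riet [1] argued that at zero temperature this factorisation is always possible locally, away from critical points. They set global questions aside. They then defined restricted fake supersymmetry (RFS), which demands that the first-order equations leave the boundary values of the moduli free. They suggested that regular solutions must be RFS, and left open whether RFS domain walls must be regular.

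More has been learned since. Nitti, Silva Pimenta and Steer [7] treated local existence for several fields, the branching of $\mathcal W$ at bounces (see also [8, 9]), and series expansions around extrema with non-zero masses. Achúcarro, Céspedes, Davis and Palma [10] derived a Riccati equation for the transverse Hessian of a smooth $\mathcal W$, and deduced that transverse fluctuations cannot oscillate. That is a necessary condition. To our knowledge, no necessary and sufficient condition has been given for either notion with several fields, and the two questions about regularity have remained open.

We prove the following.

* **Theorem 1** determines exactly when factorisation holds along an entire flow. The absence of oscillations is sufficient for embedded flows. It remains necessary if $\mathcal W$ is only Lipschitz and only obeys an inequality.
* **Theorem 2** extends factorisation through the AdS critical point at the boundary and determines exactly which walls are RFS.
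* **Theorem 3** shows that a regular wall which is not RFS signals an instability of neighbouring vacua. This proves the suggestion of [1] for domain walls on stable moduli spaces. Without stability the suggestion is false, and RFS does not imply regularity either.

Section 2 deals with factorisation and section 3 with RFS. Section 4 contains the counterexamples and settles the axion-dilaton scaling solution of [9] for all couplings. Section 5 treats stability and section 6 concludes. Appendix A completes the proof of Theorem 2, and appendix B covers black holes.

## 2 Factorisable principal functions

### 2.1 Set-up

We take $d\ge2$ and

$$
S=\int(\star1)\left[R-\tfrac12h_{ij}\partial\phi^i\partial\phi^j-V(\phi)\right],\qquad \mathrm ds^2=\mathrm dz^2+g(z)^2\,\mathrm dx_{1,d-1}^2 ,
$$

with $h$ and $V$ smooth on an $n$-dimensional scalar manifold $\mathcal M$. Define

$$
\kappa=\frac{d}{2(d-1)},\qquad G=g^d,\qquad w=2(d-1)\frac{\dot g}{g},
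$$

so that $\dot G=\kappa wG$. The equations of motion are

$$
\nabla_z\dot\phi+\kappa w\dot\phi=\nabla V,\qquad \dot w=-|\dot\phi|^2,\qquad |\dot\phi|^2=2V+\kappa w^2 . \tag{2.1}
$$

By phase space we mean the set of $(\phi,\dot\phi,w)$ obeying the last equation.

A *fake superpotential* is a $C^2$ solution, on an open subset of $\mathcal M$, of

$$
|\nabla\mathcal W|^2=2V+\kappa\mathcal W^2 . \tag{2.2}
$$

Its flow lines (1.1) solve (2.1), and we say that it *generates* them.

A *weak fake superpotential* is a locally Lipschitz function with $|\nabla\mathcal W|^2\le 2V+\kappa\mathcal W^2$ almost everywhere. Such inequalities are used in positive energy arguments [11, 12], and we borrow the name from [12]. Since the right-hand side is continuous, along any smooth curve $\gamma$ we have, almost everywhere,

$$
\Big|\frac{\mathrm d}{\mathrm dz}\mathcal W(\gamma)\Big|\le|\dot\gamma|\sqrt{2V+\kappa\mathcal W^2} . \tag{2.3}
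$$

For a solution $(\xi,\delta w)$ of the linearised equations, with $\xi=\delta\phi$, put

$$
\theta=\delta w+\langle\dot\phi,\xi\rangle .
$$

This defines a one-form on phase space. The linearised constraint is

$$
\langle\dot\phi,\nabla_z\xi\rangle=\langle\nabla V,\xi\rangle+\kappa w\,\delta w . \tag{2.4}
$$

Together with (2.1) it gives $\dot\theta=-\kappa w\theta$, that is,

$$
G\theta=\text{constant}. \tag{2.5}
$$

This is the infinitesimal form of the constant of motion found in [5].

We will construct superpotentials as follows. Suppose that $\theta$ vanishes on an $n$-dimensional $C^1$ submanifold of phase space which is a graph over an open subset of $\mathcal M$. Regard $w$ on this graph as a function $\mathcal W(\phi)$. Then $\theta=0$ says that $\dot\phi=-\nabla\mathcal W$, so $\mathcal W$ is $C^2$, and the constraint becomes (2.2).

### 2.2 Transverse fluctuations

Assume that $v=|\dot\phi|$ is non-zero, and let $\Omega=\nabla_z(\dot\phi/v)$ be the turning vector. For a vector field $\eta$ normal to the flow, $\dot\eta$ denotes the normal part of $\nabla_z\eta$. Define a symmetric matrix $M$ on normal vectors by

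$$
\langle\eta,M\eta\rangle=\nabla^2V(\eta,\eta)-\langle R(\eta,\dot\phi)\dot\phi,\eta\rangle-3\langle\Omega,\eta\rangle^2 , \tag{2.6}
$$

where $R$ is the curvature of $h$. Up to a sign, this is the entropy mass matrix of multi-field cosmology [10].

Consider a linearised solution with $\theta=0$ and write $\xi=a\dot\phi+\eta$. Equation (2.4) becomes $\langle\dot\phi,\nabla_z\xi\rangle=\langle\nabla_z\dot\phi,\xi\rangle$, which gives $v\dot a=2\langle\Omega,\eta\rangle$. Now take the normal part of

$$
\nabla_z^2\xi+R(\xi,\dot\phi)\dot\phi+\kappa w\nabla_z\xi+\kappa\,\delta w\,\dot\phi=\nabla_\xi\nabla V .
$$

Since $(\dot\phi,\dot w)$ is itself a linearised solution, the term $a\dot\phi$ contributes only $2\dot av\Omega=4\langle\Omega,\eta\rangle\Omega$. The normal part of $\nabla_z^2\eta$ is $\ddot\eta-\langle\Omega,\eta\rangle\Omega$. Hence

$$
\ddot\eta+\kappa w\dot\eta=M\eta . \tag{2.7}
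$$

Two points are *conjugate* if a non-zero solution of (2.7) vanishes at both. By Jacobi's classical criterion [13], an open interval contains no conjugate points if and only if

$$
\mathcal I[\eta]=\int G\left(|\dot\eta|^2+\langle\eta,M\eta\rangle\right)\mathrm dz\ \ge0
$$

for all $\eta$ with compact support in it.

### 2.3 Factorisation along an entire flow

**Theorem 1.** *For a non-constant solution of (2.1) on an open interval $I$, bounded or not, the following are equivalent.*

*(a) It is generated by a smooth fake superpotential on a neighbourhood of $\phi(I)$.*

*(b) There is a weak fake superpotential on a neighbourhood of $\phi(I)$ with $\mathcal W(\phi(z))=w(z)$.*

*(c) The curve $\phi:I\to\mathcal M$ is an embedding and has no conjugate points.*

Clearly (a) implies (b). The other two steps adapt the classical theory of fields of extremals.

**(b) implies (c).** Suppose first that $\dot\phi$ vanishes, say at $z=0$. Then $\nabla V\neq0$ there, since the solution is not constant. In normal coordinates,

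$$
\phi=\left(\tfrac12z^2-\tfrac16\kappa w(0)z^3\right)\nabla V+O(z^4),\qquad w=w(0)-\tfrac13|\nabla V|^2z^3+O(z^4).
$$

For small $z>0$, choose $z'=-z+O(z^2)$ at which the bracket takes the same value. The two points are a distance $O(z^4)$ apart, but the values of $\mathcal W$ differ by $\frac23|\nabla V|^2z^3+O(z^4)$. This contradicts the Lipschitz property, so $\dot\phi\ne0$.

Since $w$ is strictly decreasing, $w^{-1}\circ\mathcal W$ is a continuous inverse of $\phi$ on its image. Thus $\phi$ is an embedding.

Now let $\eta$ be a smooth normal field supported in $[z_0,z_1]\subset I$. Put $\gamma=\exp_\phi(\epsilon\eta)$ and solve

$$
\dot u=-|\dot\gamma|\sqrt{2V(\gamma)+\kappa u^2},\qquad u(z_0)=w(z_0).
$$

For small $\epsilon$ the radicand is close to $v^2>0$, so this equation is smooth near its solution. By (2.3) and ODE comparison, $\mathcal W(\gamma)\ge u$. In particular $w(z_1)\ge u(z_1)$.

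With $\omega=\langle\Omega,\eta\rangle$ we have, up to $O(\epsilon^3)$,

$$
\begin{aligned}
|\dot\gamma|^2&=(v-\epsilon\omega)^2+\epsilon^2\left(|\dot\eta|^2-\langle R(\eta,\dot\phi)\dot\phi,\eta\rangle\right),\\
2V(\gamma)+\kappa w^2&=(v+\epsilon\omega)^2+\epsilon^2\left(\nabla^2V(\eta,\eta)-\omega^2\right).
\end{aligned}
$$

To this order their product is $v^4+\epsilon^2v^2(|\dot\eta|^2+\langle\eta,M\eta\rangle)$. Therefore $u=w+\epsilon^2u_2+O(\epsilon^3)$, with

$$
\dot u_2+\kappa wu_2=-\tfrac12\left(|\dot\eta|^2+\langle\eta,M\eta\rangle\right).
$$

Integrating gives $\mathcal I[\eta]=-2G(z_1)u_2(z_1)\ge0$.

**(c) implies (a).** We first find a symmetric solution, on all of $I$, of the Riccati equation

$$
\dot b=b^2-\kappa wb-M . \tag{2.8}
$$

For $c\in I$, let $Y_c$ be the matrix solution of (2.7) with $Y_c(c)=0$ and $\dot Y_c(c)=1$. It is invertible for $z>c$, and there $b_c=-\dot Y_cY_c^{-1}$ is a symmetric solution of (2.8). Integration by parts and $\mathcal I\ge0$ give

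$$
-G(z)\langle e,b_c(z)e\rangle=\min\left\{\mathcal I_{[c,z]}[\eta]\ :\ \eta(c)=0,\ \eta(z)=e\right\}.
$$

This minimum cannot increase as $c$ decreases. It is bounded below, locally uniformly in $z$, by $-\mathcal I_{[z,z']}[\tilde\eta]$, where $\tilde\eta$ interpolates linearly from $e$ to zero at some $z'>z$ in $I$. So $b_c$ converges to a solution $b$ on $I$ as $c\to\inf I$.

Fix $z_0\in I$ and consider the hypersurface $\exp_{\phi(z_0)}y$, with $y$ small and normal to the flow. Prescribe on it the Cauchy data

$$
\mathcal W=w(z_0)+\tfrac12\langle y,b(z_0)y\rangle .
$$

Since $v\ne0$, these data are non-characteristic for (2.2). They determine a smooth local solution whose gradient at $\phi(z_0)$ is $-\dot\phi(z_0)$ and whose transverse Hessian there is $b(z_0)$.

Continue its flow lines using (2.1). This gives a family $\phi(y,z)$, defined near $\{0\}\times I$, on which $\theta=0$ by (2.5). The normal parts of $\partial_y\phi$ along the original flow solve (2.7) and obey $\dot\eta=-b\eta$ at $z_0$. By (2.8) they obey it everywhere, so they remain linearly independent.

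The map $(y,z)\mapsto\phi(y,z)$ is therefore a local diffeomorphism along $\{0\}\times I$, and it embeds that set. By the inverse function theorem along a submanifold [14], it is a diffeomorphism on a neighbourhood of $\{0\}\times I$. The family is then a graph with $\theta=0$, which proves (a). ∎

For $n\ge2$, conjugate points are a real obstruction. Take any embedded flow and add $-\frac12c(z)|y|^2$ to $V$ in a thin tube around an interior segment, where $y$ is the normal coordinate and $c\geq0$ is a bump function. The solution and its asymptotics are unchanged, while $M\to M-c$. For large $c$ the form $\mathcal I$ takes negative values and no fake superpotential exists, although the scalars never stop.

## 3 Restricted fake supersymmetry

### 3.1 AdS asymptotics

Let the moduli space $\mathcal N$ be a smooth connected manifold of critical points of $V$, with $V=V_0=-d(d-1)$ on it. At $\phi_0\in\mathcal N$ we assume that the massless directions are exactly those tangent to $\mathcal N$, and that all masses obey $m^2>-d^2/4$. We use coordinates $(\chi,\psi)$ centred at $\phi_0$ in which $\mathcal N=\{\psi=0\}$. Then $V-V_0$ and its $\chi$-derivatives are $O(\psi^2)$.

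A *wall ending on $\phi_0$* is a non-constant solution with $(\phi,\dot\phi,w)\to(\phi_0,0,w_0)$ as $z\to\infty$, where $w_0=2(d-1)$. It is *regular* if it also tends to an AdS vacuum as $z\to-\infty$. Since [1] sets global obstructions aside, we formalise its definition at the boundary.

**Definition:** *A wall ending on $\phi_0$ is RFS if, for large $z$, it is generated by a fake superpotential on a neighbourhood of $\phi_0$ that also generates a wall ending on each nearby point of $\mathcal N$.*

Near the vacuum, $x=(\phi,p)$ with $p_i=-h_{ij}\dot\phi^j$ are coordinates on phase space. A mass eigenvector $e$ gives two linear modes $e^{-\Delta_\pm z}(e,\Delta_\pm e)$, with

$$
\Delta_\pm=\frac d2\pm\sqrt{\frac{d^2}4+m^2}.
$$

The two types of modes span subspaces $E^+$ and $E^-$, each of which is a graph over field space.

The zero modes are exactly the directions along $\mathcal N$, so an orbit that converges to $\phi_0$ does so exponentially [15]. The non-linear terms are then an integrable perturbation of a diagonalisable linear system. Levinson's theorem [16] gives

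$$
x(z)=e^{-\Delta z}\big(x_*+o(1)\big), \tag{3.1}
$$

where $\Delta>0$ is one of the exponents and $x_*\ne0$ is a corresponding eigenvector. As usual, the wall is *sourced* if $\Delta<d/2$ and *source-free* if $\Delta>d/2$.

### 3.2 Source-free walls

Fix $\beta>d/2$ smaller than every $\Delta_+$. We apply the strong stable manifold theorem [17], with the point $\chi\in\mathcal N$ as a parameter. The nearby orbits that approach $\chi$ like $O(e^{-\beta z})$ form a smooth $n$-dimensional manifold $\Sigma_\chi$, which depends smoothly on $\chi$. The manifold $\Sigma_{\phi_0}$ is tangent to $E^+$. Let $\Sigma$ be the union of the $\Sigma_\chi$.

A variation within $\Sigma$ that moves the endpoint by $u\in T\mathcal N$ has $\xi-u$ and $\dot\xi$ of order $e^{-\beta z}$. Equation (2.4) then gives $\delta w=O(e^{-2\beta z})$. Since $G\sim e^{dz}$ and $2\beta>d$, evaluating (2.5) at infinity yields

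$$
G\theta=\lim_{z\to\infty}G\langle\dot\phi,u\rangle\equiv\mathcal O(u). \tag{3.2}
$$

In particular the limit exists. Up to normalisation, the covector $\mathcal O$ is the vev of the exactly marginal operators.

Taking $u=0$ shows that $\theta$ vanishes on the graph $\Sigma_{\phi_0}$. Hence every source-free wall has a smooth fake superpotential near $\phi_0$.

We need a second superpotential. Normalise $G=1$ at the initial point of each orbit. Then (3.2) exhibits $\mathcal O$ as a smooth function on $\Sigma$, and to first order at the origin $\mathcal O(u)=-p_iu^i$. Its zero set is therefore an $n$-dimensional manifold containing $\mathcal N$. The tangent space at the origin is spanned by $T\mathcal N$ and the $\Delta_+$ modes of the massive fields, so this manifold is a graph. By (3.2), $\theta$ vanishes on it.

We obtain a smooth fake superpotential $\mathcal W_+=w_0+O(\psi^2)$ near $\phi_0$. Its flow lines are precisely the orbits in $\Sigma$ with $\mathcal O=0$.

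### 3.3 The classification

**Theorem 2.** *Every wall ending on $\phi_0$ is generated, for large $z$, by a fake superpotential on a full neighbourhood of $\phi_0$. Moreover, the following are equivalent.*

*(a) The wall is RFS.*

*(b) Near $\phi_0$ there is a weak fake superpotential that equals $w$ along the wall for large $z$ and equals $w_0$ on $\mathcal N$.*

*(c) The wall is sourced, or it is source-free with $\mathcal O=0$.*

The first statement was shown above for source-free walls. For sourced walls, appendix A constructs a generating superpotential with $\nabla\mathcal W=0$ on $\mathcal N$, whose Hessian at $\phi_0$ has the eigenvalues $\Delta_-$.

**(c) implies (a).** Use the superpotential of appendix A, or $\mathcal W_+$ in the source-free case. Both are critical along $\mathcal N$. Their Hessian has a positive eigenvalue at $\phi_0$, and hence at nearby points of $\mathcal N$. By the stable manifold theorem, each such point is the endpoint of a non-constant flow line.

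**(a) implies (b).** Endpoints of flow lines are critical points of $\mathcal W$, so $\mathcal W$ is constant along $\mathcal N$ near $\phi_0$.

**(b) implies (c).** Let the wall be source-free and let $\mathcal W$ be as in (b). We first show that $\mathcal W\le\mathcal W_+$ near $\phi_0$.

Let $B$ be the maximum of $|\mathcal W-w_0|$ on the segment from $(\chi,0)$ to $(\chi,\psi)$. By (2.3), $B\le C|\psi|\sqrt{|\psi|^2+B}$ for some constant $C$. Hence $\mathcal W=w_0+O(\psi^2)$.

Along a flow line of $\mathcal W_+$, the difference $F=\mathcal W-\mathcal W_+$ satisfies

$$
\dot F\ge|\nabla\mathcal W_+|^2-|\nabla\mathcal W_+|\sqrt{2V+\kappa\mathcal W^2}\ \ge-\tfrac\kappa2(\mathcal W+\mathcal W_+)F .
$$

So $F\exp\int\frac\kappa2(\mathcal W+\mathcal W_+)\,\mathrm dz$ is non-decreasing. It is $O(e^{(d-2\beta)z})$ and therefore tends to zero. Thus $F\le0$.

Now evaluate $F$ along the wall, where it equals $w-\mathcal W_+$. With $J=\exp\int\frac\kappa2(w+\mathcal W_+)\,\mathrm dz$, equations (2.1) and (2.2) give

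$$
\frac{\mathrm d}{\mathrm dz}(JF)=-\tfrac12J\,|\dot\phi+\nabla\mathcal W_+|^2 .
$$

Again $JF\to0$, so

$$
0\ge JF=\tfrac12\int_z^\infty J\,|\dot\phi+\nabla\mathcal W_+|^2\,\mathrm dz' .
$$

The wall is therefore a flow line of $\mathcal W_+$, and $\mathcal O=0$. ∎

## 4 Examples

### 4.1 The axion-dilaton model

The model of Sonner and Townsend [9], in the conventions of [1], has

$$
h=\mathrm d\phi^2+e^{\mu\phi}\mathrm d\sigma^2,\qquad V=\tfrac12\Lambda e^{\lambda\phi}.
$$

Reference [1] found fake superpotentials for its scaling solution on four lines in the $(\lambda,\mu)$ plane, for $d=3$. Theorem 1 decides all cases.

Put $\nu=\mu/\lambda$. The scaling solution with a running axion is

$$
G=z^{1+\nu},\qquad \dot\phi=-\frac{2}{\lambda z},\qquad e^{\mu\phi/2}\dot\sigma=\frac az,\qquad V=-\frac{\nu(1+\nu)}{2\kappa z^2},
$$

where $a^2=(1+\nu)/\kappa-4/\lambda^2$ must be positive. The dilaton is monotonic, so the curve is embedded.

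The scalar manifold has curvature $-\mu^2/4$, and in the natural orthonormal frame $\nabla^2V=\mathrm{diag}(\lambda^2,\lambda\mu/2)\,V$. The three terms of (2.6) give

$$
z^2M=\left(-\tfrac12\lambda\mu a^2-\nu^2\right)+\left(\tfrac14\mu^2a^2+\nu^2\right)-\tfrac34\mu^2a^2=-\tfrac12\mu(\lambda+\mu)a^2 .
$$

Equation (2.7) is then of Euler type, with solutions $z^q$ for

$$
q^2+\nu q+\tfrac12\mu(\lambda+\mu)a^2=0 .
$$

It has no conjugate points exactly when the roots are real. So the scaling solution has a fake superpotential if and only if

$$
\mu\left[\kappa(8\lambda+9\mu)-2\lambda(\lambda+\mu)^2\right]\ge0 . \tag{4.1}
$$

This always holds for $\Lambda>0$, since then $\mu(\lambda+\mu)<0$. For $\Lambda<0$ it fails on an open set of couplings, which for $d=3$ contains $\lambda=\mu=2$. In that case conjugate points recur periodically in $\ln z$. No asymptotic part of the solution then has even a weak fake superpotential.

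### 4.2 Regular walls that are not RFS

Take $h=\mathrm d\chi^2+\mathrm d\psi^2$ and define $V$ through (2.2) from

$$
\mathcal W=w_0\cosh(\sqrt\kappa\,\chi)+d\,\psi^2\left(1-\tfrac12\psi^2-\chi^2\right). \tag{4.2}
$$

Then $V$ is even in $\psi$ and equals $V_0$ at $\psi=0$. So $\chi$ is a modulus, while $\psi$ has $m^2=2d^2$ at the origin.

The origin is a minimum of $\mathcal W$, with Hessian $\mathrm{diag}(d,2d)$. The point $(\chi,\psi)=(0,1)$ is a maximum, with Hessian $\mathrm{diag}(-d,-4d)$. It is an AdS vacuum with positive masses. The $\psi$-axis is a flow line from the maximum to the minimum, so all nearby flow lines connect them too. These are regular walls.

Near the origin, $\dot\chi=-\chi\,(d+O(\chi^2+\psi^2))$. Each wall off the axis therefore has $\chi\simeq\chi_1e^{-dz}$ with $\chi_1\ne0$. It is source-free and has $\mathcal O\ne0$. By Theorem 2 it is **regular but not RFS**.

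This does not depend on fine-tuning. Choose one such wall. The graph of $\mathcal W$ provides a positive solution $\eta$ of (2.7) along it. Add $+\frac12c(z)y^2$ to $V$ near an interior segment, as at the end of section 2, with $c\ge0$ small and not identically zero. The wall remains a solution.

Let $\mathcal U$ be the two-dimensional manifold of orbits leaving the interior vacuum in the modified theory. It agrees with the graph of $\mathcal W$ near that vacuum, so $\theta=0$ on it by (2.5). Its transverse mode $\tilde\eta$ equals $\eta$ before the segment and obeys

$$
\frac{\mathrm d}{\mathrm dz}\left[G(\eta\dot{\tilde\eta}-\dot\eta\tilde\eta)\right]=Gc\,\eta\tilde\eta .
$$

For small $c$ we have $\tilde\eta>0$ on the segment, so $\eta$ and $\tilde\eta$ are independent after it.

Suppose that $\mathcal U$ were tangent to the hypersurface $\Sigma$. Since $\theta=0$ on $\mathcal U$ and $\mathcal O\ne0$, equation (3.2) would make it tangent to $\Sigma_{\phi_0}$. But near the origin $\Sigma_{\phi_0}$ is the graph of $\mathcal W$, whose transverse mode is $\eta$. This is a contradiction, so the intersection is transverse.

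Invariant manifolds vary continuously in $C^1$ with the equations, so the intersection and the condition $\mathcal O\ne0$ both persist. Every theory that is sufficiently $C^\infty$-close to the modified one, and keeps $\psi=0$ as a line of vacua, has a regular wall that is not RFS.

### 4.3 RFS walls that are not regular

Take the same metric and $V=V_0+\frac12m^2\psi^2$ with $-d^2/4<m^2<0$. All sourced walls are RFS by Theorem 2. None is regular, because $w>w_0$ grows towards the interior while every vacuum has $|w|=w_0$.

## 5 Implications for stability

The walls of section 4.2 can only exist next to unstable vacua. We show this for all walls with $\inf_zGw=0$. This class includes every regular wall, and also singular walls whose principal function tends to zero in the interior.

**Theorem 3.** *Suppose that a wall ending on $\phi_0$ has $\inf_zGw=0$ and is not RFS. Choose $u\in T_{\phi_0}\mathcal N$ with $\mathcal O(u)<0$. Then for all small $s>0$ the vacuum $\chi=su$ has energy unbounded below. More precisely, there are smooth time-symmetric initial data on $\mathbb R^d$ that coincide outside a ball with Schwarzschild-AdS data in this vacuum, with arbitrarily negative mass.*

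By Theorem 2 the wall is source-free and such a $u$ exists. We deform the wall into a profile of negative energy density, and then use a scaling argument of the kind found in [18].

**The constraint.** For the spatial metric $\mathrm dA^2/Y(A)+\ell^2e^{2A}\mathrm d\Omega_{d-1}^2$ and any profile $\phi(A)$, the only non-trivial constraint is

$$
(d-1)Y'+\left(d(d-1)+\tfrac12|\phi'|^2\right)Y=-V+(d-1)(d-2)\,\ell^{-2}e^{-2A}. \tag{5.1}
$$

Let $y$ denote a solution of the planar equation, in which the last term is dropped. It satisfies

$$
(d-1)\left[e^{dA}(1-y)\right]'=e^{dA}\left(\tfrac12|\phi'|^2y+V-V_0\right). \tag{5.2}
$$

Its energy density is proportional to $\mathcal E=\lim_{A\to\infty}e^{dA}(1-y)$.

On the wall, $H=\dot g/g\ge1$, so $A=\ln g$ is a good coordinate. The wall itself gives $y=H^2=1+O(e^{-2\beta A})$, and hence $\mathcal E=0$. For this profile the homogeneous equation is solved by $H/G$.

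**Moving the endpoint.** Choose $A_0$ large and put $\phi_s=\phi+s\rho(A)u$, where $\rho$ rises smoothly from $0$ for $A\le A_0$ to $1$ for $A\ge A_0+1$. Let $y_s$ be the planar solution that equals $H^2$ for $A\le A_0$. For small $s$ it is uniformly close to $H^2$.

The right-hand side of (5.2) and its $s$-derivative are $O(e^{(d-2\beta)A})$, so $\mathcal E(s)$ exists and is differentiable. The wall obeys $\nabla_A(GH\phi')=G\nabla V/H$. Linearising the planar equation with $\xi=\rho u$ therefore gives

$$
(d-1)\left(\frac{G\,\delta y}{H}\right)'=-GH\langle\phi',\nabla_A\xi\rangle-\frac GH\langle\nabla V,\xi\rangle=-\big(GH\langle\phi',\xi\rangle\big)' .
$$

Integrating, we find

$$
(d-1)\,\frac{\mathrm d\mathcal E}{\mathrm ds}\Big|_{s=0}=\mathcal O(u)<0 . \tag{5.3}
$$

Fix any small $s>0$, so that $\mathcal E<0$ and $y_s\ge\frac12$.

**Cutting off the ends.** Along the wall,

$$
\frac{\mathrm d}{\mathrm dz}(GH)=-\frac{GV}{d-1}.
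$$

By hypothesis and Sard's theorem, $GH$ attains arbitrarily small regular values $\epsilon$. Let $A_1<A_0$ be the last point where $GH=\epsilon$. There $GH$ has positive derivative, so $V<0$.

Freeze the scalars for $A\le A_1$, and take there the constant solution

$$
y_c=-\frac{V(\phi(A_1))}{d(d-1)},\qquad 0<y_c\le H(A_1)^2 .
$$

For $A\ge A_1$ this lowers $y_s$ by a non-negative solution of the homogeneous equation. On $[A_1,A_0]$ that solution is less than $\epsilon H/G\le H^2$. Beyond $A_0$ it is at most $\epsilon H(A_0)/G$. So for small $\epsilon$ we keep $y>0$ and $\mathcal E<0$.

Next cut off $\phi_s-su$ smoothly on a distant interval $[A_2,A_2+1]$. By (5.2), this changes $\mathcal E$ by $O(e^{(d-2\beta)A_2})$. Finally smooth the corner at $A_1$, which changes $y$ and $\mathcal E$ arbitrarily little. We now have a smooth profile, constant at both ends, with $y>0$ and $\mathcal E<0$.

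**Scaling.** Solve (5.1) by $Y=y+\ell^{-2}q$, with $q=e^{-2A}$ in the core. The function $q$ is independent of $\ell$, and it is positive because its source is non-negative.

In terms of $r=\ell e^A$, the metric is $\mathrm dr^2/(r^2Y)+r^2\mathrm d\Omega_{d-1}^2$. In the core $r^2Y=1+y_cr^2$, so the origin is smooth. Outside the profile,

$$
r^2Y=r^2+1-\frac{\mathcal E\ell^d+\mathcal E_1\ell^{d-2}}{r^{d-2}},
$$

with $\mathcal E_1$ independent of $\ell$. The mass tends to $-\infty$ as $\ell\to\infty$. ∎

**Corollary.** *If each vacuum of $\mathcal N$ near $\phi_0$ has energy bounded below, then every regular wall ending on $\phi_0$ is RFS.*

Stability of $\phi_0$ alone would not suffice. In the model (4.2) the origin is a critical point of a global superpotential, so it has positive energy by [4].

The interior condition in Theorem 3 cannot be dropped either. The singular flow of a free massless scalar discussed in [1] is not RFS, although its vacua are stable. In that case $Gw\ge|G\dot\phi|/\sqrt\kappa$, which is a non-zero constant.

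## 6 Discussion

Ordinary fake supersymmetry becomes a real restriction once it is imposed along a whole flow. For an embedded curve it is decided by the linear equation (2.7), without solving the Hamilton-Jacobi equation. At an AdS boundary, RFS can be read off from the sources and the marginal vevs.

The authors of [1] hoped that a failure of RFS would indicate something unphysical. Theorem 3 gives this a precise meaning in classical gravity: a regular non-RFS wall cannot end at an interior point of the stable part of moduli space. This resembles the Bardeen-Moshe-Bander point of the large-$N$ sextic vector model [19], where scale symmetry breaks spontaneously at the end of a line of stable fixed points. We offer this only as an analogy.

Theorem 1 concerns a neighbourhood of the flow, and Theorem 2 a neighbourhood of the boundary vacuum. We have not shown that these superpotentials can be joined, or extended over all of $\mathcal M$. We have also not treated masses that saturate the Breitenlohner-Freedman bound, or classified RFS for scaling asymptotics.

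## A Sourced walls

We need a graph with $\theta=0$ that contains both $\mathcal N$ and the given wall. We obtain it by changing the dynamics away from the vacuum.

**Hamiltonian form.** With $t=\ln G$ and $K(\phi,p)=w=\sqrt{(|p|^2-2V)/\kappa}$, equations (2.1) become

$$
\frac{\mathrm d\phi}{\mathrm dt}=-\partial_pK,\qquad \frac{\mathrm dp}{\mathrm dt}=\partial_\phi K-p . \tag{A.1}
$$

For any function $K$, Cartan's formula shows that this flow multiplies $\theta=\mathrm dK-p\,\mathrm d\phi$ and $\varpi=\mathrm dp\wedge\mathrm d\phi$ by $e^{-t}$.

Rescaling $x$ by $\epsilon$ replaces $K$ by $K_\epsilon(x)=\epsilon^{-2}(K(\epsilon x)-w_0)$. This extends smoothly to $\epsilon=0$, where it is a quadratic form $K_0$. The flow $e^{tL}$ of $K_0$ is linear, and $L$ has eigenvalues $-\Delta_\pm/d$.

In (3.1) we now have $x_*\in E^-$, and a shift of $z$ sets $|x_*|=1$. Start the wall at a large value $z_1$ and take $\epsilon=e^{-\Delta z_1}$. The rescaled initial point $x_\epsilon$ tends to $x_*$ as $\epsilon\to0$, and its forward orbit stays in $|x|\le2$.

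**Steering the backward orbit.** Consider

$$
K_{\epsilon,c}=K_0+\rho\,(K_\epsilon-K_0)+\sum_{a=1}^{2n}c_ak_a .
$$

Here the cut-off $\rho$ equals $1$ on $|x|\le3$ and is supported in $|x|<4$. The smooth functions $k_a$ are supported in $5<|x|<6$. For $\epsilon=c=0$, the backward orbit of $x_*$ is the ray $x_0(t)=e^{-\Delta t/d}x_*$. It reaches $7x_*$ at some time $-T$.

We claim that the $k_a$ can be chosen so that the derivative of this endpoint with respect to $c$ is invertible. Otherwise some non-zero covector annihilates the variations produced by all such functions $k$. Write that covector as $\varpi(\zeta(-T),\cdot)$, where $\zeta(t)$ is a non-zero solution of the linear flow. Variation of constants and the scaling of $\varpi$ give

$$
\int_{-T}^0e^t\,\mathrm dk_{x_0(t)}\big(\zeta(t)\big)\,\mathrm dt=0\qquad\text{for all }k .
$$

Taking $k$ to vanish on the ray shows that $\zeta$ is tangent to it. Hence $\zeta$ is a constant multiple of $\mathrm dx_0/\mathrm dt$. Integration by parts then gives $\int e^tk(x_0(t))\,\mathrm dt=0$ for all $k$, which is false. This proves the claim.

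The implicit function theorem now provides $c(\epsilon)\to0$ such that the backward orbit of $x_\epsilon$ reaches exactly $7x_*$ at time $-T$. At all earlier times it follows the ray, where the flow is linear.

**The invariant graph.** Choose $\alpha<\frac12$ larger than every $\Delta_-/d$. We use the pseudo-unstable manifold theorem [17, §5] in the following form.

> Let $\mathrm dx/\mathrm dt=Lx+f(x)$, where $f$ is smooth and compactly supported with $f(x)=O(|x|^2)$. Let the spectrum of $L$ lie above $-\alpha$ on $E^-$ and below $-\alpha$ on $E^+$. If $f$ is sufficiently small in $C^1$, then the points whose orbits are $O(e^{\alpha|t|})$ as $t\to-\infty$ form the graph of a $C^1$ map $E^-\to E^+$. The derivative of this map is small and vanishes at the origin. Tangent vectors to the graph obey the same growth bound.

For small $\epsilon$ this applies to $K_{\epsilon,c(\epsilon)}$. The resulting invariant manifold is also a graph over field space, since $E^-$ is one. It contains the forward orbit of $x_\epsilon$ by construction. It also contains every equilibrium, and so a neighbourhood of $\phi_0$ in $\mathcal N$.

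The coefficients of $\theta$ are $O(|x|)$. For a tangent vector $\delta x$ we therefore have

$$
|\theta(\delta x)|=e^t\,|\theta(\delta x(t))|\le Ce^{-(1-2\alpha)|t|}\longrightarrow0\qquad(t\to-\infty).
$$

So $\theta$ vanishes on the graph.

In $|x|\le3$ the dynamics is the original one. Undoing the rescaling gives a fake superpotential near $\phi_0$ that generates the wall for large $z$ and is critical along $\mathcal N$. Its Hessian at $\phi_0$ has the eigenvalues $\Delta_-$, because the graph is tangent to $E^-$. ∎

## B Extremal black holes

The proof of Theorem 1 did not use the value or the sign of $\kappa$. In the conventions of [1], extremal black holes in four dimensions are the zero-energy solutions of

$$
\int\mathrm d\tau\left(4(\partial_\tau U)^2+|\partial_\tau\phi|^2-e^{2U}V_{BH}\right).
$$

Their equations become (2.1) under

$$
\mathrm dz=-e^U\mathrm d\tau,\qquad G=e^U,\qquad w=-4\dot U,\qquad \kappa=-\tfrac14,\qquad V=-\tfrac12V_{BH}.
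$$

Theorem 1 therefore holds unchanged for black holes.

With a single electric charge, $-V_{BH}$ is proportional to the inverse gauge kinetic function, and so can be any positive function. The deformation at the end of section 2 preserves this positivity if the tube is thin enough. It affects neither the solution nor the potential near the attractor point. With two or more scalars there are thus large attractor black holes, without turning points, whose flow is not generated by any single fake superpotential. The argument of [1] that attractor flows are RFS cannot be extended to a statement about the entire flow.
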